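\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Energy loss of the Bose-condensate oscillations in a mesoscopic system at $T=0$: the one-third law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the fraction of energy that small radial oscillations of a cylindrical Bose condensate transfer to longitudinal sound at $T=0$. When the dispersion of sound and the axial modulation of the radial motion are both retained, the evolution obeys the integrable three-wave equations. For these equations with weak initial noise we prove upper and lower bounds on the transferred fraction, averaged over any sufficiently long time interval. The bounds differ by at most about 8\% and cover the whole range from one to many resonant modes. With few resonant modes the fraction is inversely proportional to the logarithm of the number of radial quanta. With many it tends to exactly $1/3$.
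\end{abstract}

\maketitle

A trapped Bose gas is isolated from its surroundings, and at $T=0$ it has no thermal cloud to serve as a bath. Whatever energy a coherent oscillation loses must then stay in the other discrete modes of the condensate. The radial breathing mode (BM) of a cylindrical condensate is a particularly clean case in which to ask how large this loss is. Purely radial motion is undamped because of the scaling symmetry of the two-dimensional problem \cite{KSS,PR}, so the whole effect comes from the third dimension. In experiment the BM of an elongated cloud decays very slowly at small amplitude and nonmonotonically at larger amplitude \cite{Chevy}.

Kagan and Maksimov identified the mechanism as a parametric resonance with longitudinal sound of half the BM frequency \cite{KM1}. They explained the nonmonotonic decay by adding a phenomenological damping of the sound \cite{KM2}. In \cite{KM3} they removed this damping and integrated numerically a closed system made of an axially uniform BM, one resonant pair of sound modes, and a chain of further modes with a linear spectrum. Rescattering in the chain prevented the return of energy and left most of it in the sound. They regarded this picture as largely universal.

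Later studies of the nonlinear stage have been mainly numerical. Robertson, Michel and Parentani simulated large oscillations with uniform radial motion \cite{RMP}. Butera and Carusotto allowed the transverse motion to depend on the axial coordinate and saw it lose spatial coherence along with its energy \cite{BC}. Analytic results that include depletion of the pump exist for three discrete modes (see \cite{XR} and references therein) and for localized wave packets \cite{KRB}. We know of none for the energy that an initially uniform oscillation loses to many resonant modes.

In the present work we find this energy in the limit of small oscillation amplitude. Two features of the model of \cite{KM3} change in this limit. Dispersion takes the rescattering of sound out of resonance, while nonuniform breathing modes are resonant and must be kept. The return of energy turns out to be suppressed even without rescattering, but only when the number of resonant modes exceeds the logarithm of the number of BM quanta. The mean loss then saturates at one third. We obtain the envelope equations in the usual quasi-resonance approximation and represent zero-point motion by classical noise. From there on the argument uses no statistical hypothesis or truncation.

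We start from the Gross-Pitaevskii equation for an axially symmetric condensate in a radial parabolic trap of frequency $\omega_\perp$, with periodic boundary conditions on a length $2L$. In the Thomas-Fermi regime, with radius $R$, the sound branch is \cite{Zaremba}
\begin{equation}
\Omega_k=\bar c k\,[1-(kR)^2/96+\dots],\qquad \bar c=\omega_\perp R/2 .
\label{disp}
\end{equation}
The BM has frequency $2\omega_\perp$ and a small initial relative amplitude $\varepsilon$. It is resonant with phonons $\pm k_0$, where $\Omega_{k_0}=\omega_\perp$, so that $k_0R\approx2.1$. Let $v_g$ be their group velocity.

The coupling follows from the scaling solution \cite{KSS}. Let $b(t)\simeq1+\varepsilon\cos2\omega_\perp t$ be the radial scale factor, and put
\[
\Psi=b^{-1}\tilde\Psi(r/b,z,t')\,e^{im\dot br^2/2\hbar b},\qquad dt'=dt/b^2 .
\]
Then $\tilde\Psi$ obeys the equation for the static trap, except that the axial kinetic energy $\epsilon_k=\hbar^2k^2/2m$ is multiplied by $b^2$. In terms of the Bogoliubov amplitudes $u_k,v_k$, the resonant part of $b^2-1$ creates phonon pairs with matrix element $\hbar\alpha=2\varepsilon\epsilon_k|\int u_kv_k|$. The Hellmann-Feynman theorem gives $\epsilon_k\int(u_k^2+v_k^2)=\hbar kv_g/2$, and in the Thomas-Fermi limit $2|\int u_kv_k|\simeq\int(u_k^2+v_k^2)$. The maximal growth rate is therefore
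\begin{equation}
\alpha=\tfrac12\varepsilon k_0v_g\approx0.45\,\varepsilon\omega_\perp .
\label{alpha}
\end{equation}
Reference \cite{KM3} has 0.3 for the numerical coefficient. Below, $\alpha$ only sets the units.

The mismatch $2\Omega_{k_0}-\Omega_{2k_0}$ is a fixed fraction of $\omega_\perp$, about $0.3\omega_\perp$ by extrapolation of (\ref{disp}), and $v_g\neq\bar c$. As $\varepsilon\to0$, the harmonics and long waves generated by the resonant phonons are thus forced at order $\varepsilon^2$. They shift the frequencies by $O(\varepsilon^2\omega_\perp)\ll\alpha$. On the other hand, two phonons from different resonant pairs drive the breathing branch at a wave number of order $\alpha/v_g$. This branch has zero group velocity at $k=0$, so its detuning there is only $O(\varepsilon^2\omega_\perp)$, and the process is resonant.

We therefore keep three envelopes, $B$ for the breathing branch and $A_\pm$ for the phonons near $\pm k_0$. We normalize their squared moduli as linear densities of quanta, in units of the initial density of BM quanta. The resonant Hamiltonian is proportional to $\int(iBA_+^*A_-^*+\mathrm{c.c.})\,dz$. With $\tau=\alpha t$ and $x=\alpha z/v_g$ it gives
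\begin{equation}
\partial_\tau B=-A_+A_-,\qquad(\partial_\tau\pm\partial_x)A_\pm=BA_\mp^* .
\label{3w}
\end{equation}
The field $B$ has period $\ell=2L\alpha/v_g=\varepsilon k_0L$, and $A_\pm(x+\ell)=e^{\pm2\pi i\theta}A_\pm(x)$ with $\theta=-k_0L/\pi$ modulo 1. We write $\langle\dots\rangle$ for the average over a period in $x$.

Equations (\ref{3w}) imply
\[
\partial_\tau(|B|^2+|A_\pm|^2)\pm\partial_x|A_\pm|^2=0 .
\]
Hence $\langle|B|^2+|A_\pm|^2\rangle$ are conserved. The same laws bound $\int|A_\pm|^2d\tau$ at each $x$ on finite time intervals, and with it $|B|$, so smooth solutions exist for all $\tau$. A phonon carries half the energy of a BM quantum, so the fraction of energy in the sound is
\begin{equation}
f(\tau)=\tfrac12\langle|A_+|^2+|A_-|^2\rangle .
\end{equation}

Near the state $B=1$, $A_\pm=0$, the pair of sound modes with detuning $\xi_j=2\pi(j+\theta)/\ell$ is unstable if $|\xi_j|<1$. Its growth rate is $\eta_j=(1-\xi_j^2)^{1/2}$. Following \cite{KM3} we call such pairs active. Let $M$ be their number and let $S=\sum_j\eta_j^2$. Here and below, sums run over the active pairs. The initial amplitudes of the solutions proportional to $e^{\pm\eta_j\tau}$ are
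\begin{equation}
\gamma_j^\pm=\big\langle[A_++(i\xi_j\pm\eta_j)A_-^*]\,e^{-i\xi_jx}\big\rangle_{\tau=0}.
\end{equation}

We can now state the result. Consider smooth initial data with
\begin{equation}
|A_\pm(x,0)|\le\delta,\qquad|B(x,0)-1|\le\delta ,
\label{seed}
\end{equation}
and let $\delta\to0$, $\Lambda=\ln(1/\delta)$. The length may depend on $\delta$, provided $\ell\ge\mathrm{const}>0$ and $\ln\ell=o(\Lambda)$. To exclude accidental degeneracies we assume that $2\theta$, $\ell/\pi$ and $\ell/2\pi\pm\theta$ stay at a fixed distance from the integers. For the lower bound only, we also require that every active pair be seeded:
\begin{equation}
|\gamma_j^\pm|\ge\delta^{1+o(1)} .
\label{nondeg}
\end{equation}
Let $\bar f$ be the average of $f$ over any interval $\tau_0<\tau<\tau_1$ of length $\Delta\tau\ge\delta^{-\sigma}$, where $\sigma>0$ is fixed and arbitrarily small. Then for $M\ge1$, uniformly in the choice of the interval,
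\begin{equation}
\frac{1-o(1)}{3+\kappa\Lambda/S}\le\bar f\le\frac{1+o(1)}{3+\Lambda/S},\quad
\kappa=\frac{32}{3\pi^2}\approx1.08 .
\label{main}
\end{equation}
If $\ell=o(\Lambda)$, then $\kappa$ may be replaced by 1. If $M=0$, then $\bar f$ is bounded by a positive power of $\delta$.

These conditions include zero-point noise. The number of BM quanta is $N_B=2\mu_0N\varepsilon^2/3\hbar\omega_\perp$, where $\mu_0$ is the chemical potential and $N$ the number of atoms \cite{KM3}. In the Wigner representation the Fourier coefficients of $A_\pm$ and $B-1$, in a fixed band containing the active modes, are independent complex Gaussians of mean square $1/2N_B$. Conditions (\ref{seed}) and (\ref{nondeg}) then hold with probability tending to one for $\delta=N_B^{-1/2}\ell\ln N_B$. Thus $\Lambda\simeq\frac12\ln N_B$.

To prove (\ref{main}) we express $\bar f$ as the conductance of a Riemann surface that is fixed by the initial data, and then estimate this conductance from both sides. Averages have long been related to the spectral curve in the theory of finite-gap solutions \cite{FFM}. For the nonlinear Schr\"odinger equation, Grinevich and Santini found the curve of a weakly perturbed unstable state \cite{GS}. The case of many unstable modes has been described there as a dense soliton gas \cite{Gelash,ET}, to which potential theory applies \cite{KT}. We borrow these ideas, but derive the estimates we need directly.

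Equations (\ref{3w}) are the compatibility condition of the system \cite{ZM,KRB}
\begin{equation}
\partial_x\psi=(-i\lambda J+Q)\psi,\qquad\partial_\tau\psi=(-i\lambda E+W)\psi .
\label{lax}
\end{equation}
Here $J=\mathrm{diag}(1,0,-1)$ and $E=\mathrm{diag}(0,1,0)$. The matrices $Q$ and $W$ are anti-Hermitian with zero diagonal, and
\begin{gather*}
Q_{12}=-W_{12}=A_+/\sqrt2,\quad Q_{23}=W_{23}=A_-/\sqrt2,\\
Q_{13}=B,\quad W_{13}=0 .
\end{gather*}
For $y=\mathrm{Im}\,\lambda>0$ and $n=\psi/\|\psi\|$ we get
\begin{equation}
\partial_x\ln\|\psi\|=y(|n_1|^2-|n_3|^2),\quad
\partial_\tau\ln\|\psi\|=y|n_2|^2 .
\label{norm}
\end{equation}

Let $\Theta=\mathrm{diag}(1,e^{-2\pi i\theta},1)$, and let $\mathcal T(\lambda,x,\tau)$ be $\Theta^{-1}$ times the propagator from $x$ to $x+\ell$. By (\ref{norm}), $\|\mathcal T\|\le e^{\ell y}$ at all times. The three eigenvalues $\mu=e^{\nu\ell}$ of $\mathcal T$ do not depend on $x$ or $\tau$. They define a three-sheeted Riemann surface over the $\lambda$ plane. A point of the surface at which $\mu$ is simple carries a Floquet solution $\psi$ of (\ref{lax}). We define there
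\begin{equation}
h=\frac1{\Delta\tau}\Big\langle\ln\frac{\|\psi(\tau_1)\|}{\|\psi(\tau_0)\|}\Big\rangle
=\frac y{\Delta\tau}\int_{\tau_0}^{\tau_1}\langle|n_2|^2\rangle\,d\tau .
\label{h}
\end{equation}
Clearly $0\le h\le y$.

Fix a positive $s<\min(1/10,\sigma/2)$, which we send to zero at the end, and put $\rho=\delta^s$ and $Y=\rho^{-1/2}$. Let $\Sigma$ be the part of the surface over $y>\rho$. Below, $C$ denotes constants independent of $\delta$, $\ell$ and time. Powers of $\ell$ are absorbed in factors $\delta^{-o(1)}$, and $\doteq$ means equality up to $O(\delta^{s/5})$.

Let us first find the shape of $\Sigma$, which we may do at $\tau=0$. The exponents $\nu$, defined modulo $2\pi i/\ell$, are the eigenvalues of $\mathcal L=-\partial_x-i\lambda J+Q$ on functions with $\phi(x+\ell)=\Theta\phi(x)$. For $B=1$, $A_\pm=0$ there is a middle sheet with $\nu=i\xi_j$ and eigenfunction $(0,e^{-i\xi_jx},0)$. There are also two outer sheets with $\nu=ip$, $p^2=\lambda^2+1$. Their right and left eigenvectors are $(1,0,\pm i\zeta)$, where $\zeta=\lambda+p$. This variable maps the two outer sheets over $y>0$ onto the half-plane $\mathrm{Im}\,\zeta>0$.

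In the Fourier basis the unperturbed operator consists of scalars and $2\times2$ blocks. The triangular (Schur) form of each block has an off-diagonal element of modulus at most 2. At distance $d$ from the spectrum the resolvent is therefore bounded by $d^{-1}+2d^{-2}$. Switching on the perturbation (\ref{seed}) continuously, we conclude that each exponent moves by at most $C\delta^{1/2}$, uniformly in $\lambda$.

In the half-plane $y>0$ the unperturbed exponents coincide only at two sets of points. At $\lambda_j=i\eta_j$, where $p=\xi_j$ and $\zeta=\zeta_j=\xi_j+i\eta_j$, the middle sheet crosses one outer sheet. At the points with $p\in\pi\mathbb Z/\ell$, $|p|<1$, the two outer sheets cross each other. By our assumptions all these points are at distances at least $1/C\ell^2$ from each other and from the real axis. Surround them by discs of radius $\rho$. Outside the discs, and for $y\ge\rho$, the exponents are separated by at least $\delta^{2s}\gg\delta^{1/2}$, so the sheets keep their identity. The middle sheet also stays separate over the discs of the second set.

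Thus $\Sigma$ consists of the middle sheet with $M$ holes, denoted $\Sigma_m$, an outer part $\Sigma_o$, and $M$ two-sheeted pieces over the discs $r=|\lambda-\lambda_j|<\rho$. We call these pieces necks and denote by $\Gamma_j$ the circle along which neck $j$ meets $\Sigma_m$.

For $r\le2\rho$ the two crossing eigenvalues are separated from the rest by $1/C\ell$, and the resolvent on a contour around them is bounded by a power of $\ell$. Degenerate perturbation theory \cite{Kato} then represents them as the eigenvalues of a $2\times2$ matrix $\mathcal N(\lambda)$, holomorphic in $\lambda$. Up to $O(\delta^{2-o(1)})$ this matrix is the projection of $\mathcal L$ on the two unperturbed states. The eigenvectors given above yield
\begin{gather}
\mathcal N_{11}-\mathcal N_{22}=i(p-\xi_j)+O(\delta^{1-o(1)}),\nonumber\\
\mathcal N_{12}\mathcal N_{21}=-\frac{\gamma_j^-(\gamma_j^+)^*}{4\xi_j\zeta_j}+O(\delta^{2+s-o(1)}).
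\label{N}
\end{gather}
Since $|dp/d\lambda|=\eta_j/|\xi_j|$ at $\lambda_j$, the two sheets of a neck are separate for $r\ge\delta^{1-s}$, whatever the seed.

Under condition (\ref{nondeg}) we can say more. Put
\[
Z=\frac{i(\mathcal N_{11}-\mathcal N_{22})}{2(\mathcal N_{12}\mathcal N_{21})^{1/2}} .
\]
By (\ref{N}) and Cauchy's estimates, $dZ/d\lambda$ is constant on the disc $r\le\rho$ to relative accuracy $\delta^{s-o(1)}$. Its modulus is $\delta^{-1+o(1)}$, and $|Z(\lambda_j)|\le\delta^{-o(1)}$. The difference of the eigenvalues is proportional to $(1-Z^2)^{1/2}$. The substitution $Z=(w+1/w)/2$ therefore turns the neck into an annulus. We choose $|w|$ large at the end $\Gamma_j$. On the two boundary circles
\begin{equation}
\ln|w|=\pm(1-s+o(1))\Lambda,\quad
\rho\,\partial_r\ln|w|=\pm1+O(\delta^{s-o(1)}).
\label{neck}
\end{equation}

Next we show that $\bar f$ can be read off from $h$ at $\lambda=iY$. For $y>3$ we number the sheets 1, 2, 3 in order of decreasing $\mathrm{Re}\,\nu$, so that 2 is the middle one. On sheet 1 put $q=|n_2|^2+2|n_3|^2$. By (\ref{norm}), $y\langle q\rangle=y-\mathrm{Re}\,\nu$, which is conserved. The same holds on sheet 3 after exchanging the components 1 and 3 and reversing the sign of $\nu$. One consequence is that $h\le C$ on the outer sheets. Another is that at $\lambda=iY$ and at all times
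\begin{equation}
Y^2\langle q\rangle=Y\big(Y-\sqrt{Y^2-1}+O(\delta^{1/2})\big)\doteq\tfrac12 .
\label{q}
\end{equation}
Conserved quantities at large imaginary $\lambda$ are used in a similar way in \cite{KVZ}.

The unit vector obeys $\partial_xn=[YJ+Q-Y(1-q)]n$. Its first component gives
\[
\big\langle\big|\partial_x|n_1|^2\big|\big\rangle\le2Y\langle q\rangle+C\langle q\rangle^{1/2}\le C/Y .
\]
As $q/2\le1-|n_1|^2\le q$, it follows that $\max_xq\le C\ell/Y$. Averaging the equations for the periodic functions $|n_2|^2$ and $|n_3|^2$, we find
\begin{align*}
Y\langle(1-q)|n_2|^2\rangle&=\mathrm{Re}\,\langle n_2^*(Q_{21}n_1+Q_{23}n_3)\rangle,\\
Y\langle(2-q)|n_3|^2\rangle&=\mathrm{Re}\,\langle n_3^*(Q_{31}n_1+Q_{32}n_2)\rangle .
\end{align*}
The Schwarz inequality now gives, up to $O(\sqrt{\ell/Y})$,
\[
Y^2\langle|n_2|^2\rangle\le\tfrac12\langle|A_+|^2\rangle,\qquad
2Y^2\langle|n_3|^2\rangle\le\tfrac12\langle|B|^2\rangle .
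\]
The left sides add up to $1/2$ by (\ref{q}), and the right sides do so by the conservation law. Hence both inequalities are equalities in the sense of $\doteq$. Sheet 3 gives the same with $A_-$ in place of $A_+$. Averaging over time, we obtain
\begin{equation}
\bar f\doteq Y\,[h_1(iY)+h_3(iY)] .
\label{fh}
\end{equation}

We now show that $h$ is close to a function determined by $\Sigma$ alone. Put $y'=y-\rho$. Let $g$ be the harmonic function on $\Sigma$ that vanishes at $y=\rho$, is bounded on the outer sheets, and differs from $y'$ by a bounded function on the middle sheet. It is the Poisson kernel of $\Sigma$ with its pole at the infinite point of the middle sheet. The maximum principle gives $0\le g\le y'$ and $g_1+g_2+g_3=y'$.

Let $\mathcal A=(\mathcal T-\mu')(\mathcal T-\mu'')$, where $\mu'$ and $\mu''$ are the other two eigenvalues. This matrix is holomorphic on $\Sigma$, and $\|\mathcal A\|\le4e^{2\ell y}$. It equals $(\mu-\mu')(\mu-\mu'')\Pi$, where $\Pi$ is the rank-one spectral projector of $\mathcal T$ on $\psi$. For $y>3$ the eigenvalues differ by at least $1/C$. In this region, therefore, $\|\mathcal A\|\ge1/C$ and $\|\Pi\|\le Ce^{2\ell y}$ at all times.

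The determinant of the three Floquet solutions grows as $e^{y\tau}$. By Hadamard's inequality its modulus is at most the product of their norms. The same inequality for the inverse matrix shows that it is at least this product divided by the three norms $\|\Pi\|$. Hence $h_1+h_2+h_3\ge y-C\ell y/\Delta\tau$ for $y>3$. Together with the bound on the outer sheets, this gives
\begin{equation}
|h-g|\le C+C\ell y/\Delta\tau\quad\text{on }\Sigma .
\label{apriori}
\end{equation}

Let $\Phi(\lambda,x)$ be the propagator of (\ref{lax}) from $\tau_0$ to $\tau_1$. It is entire in $\lambda$, and $\mathcal A(\tau_1)=\Phi\mathcal A(\tau_0)\Phi^{-1}$. Because $\mathcal A$ has rank one,
\begin{align*}
F_+&\equiv\langle\ln\|\Phi\mathcal A(\tau_0)\|\rangle=\Delta\tau\,h+\langle\ln\|\mathcal A(\tau_0)\|\rangle,\\
F_-&\equiv\langle\ln\|\mathcal A(\tau_0)\Phi^{-1}\|\rangle=-\Delta\tau\,h+\langle\ln\|\mathcal A(\tau_1)\|\rangle .
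\end{align*}
The logarithm of the norm of a holomorphic matrix is subharmonic, and so are $F_\pm$. For large enough $C$ the subharmonic functions $F_\pm\mp\Delta\tau\,g-C(1+\ell y)$ are bounded above on $\Sigma$, by (\ref{apriori}). On the boundary $y=\rho$ they do not exceed $\rho\Delta\tau$. By the maximum principle they obey the same bound everywhere. Using $\|\mathcal A\|\ge1/C$ at $\lambda=iY$, we find there
\begin{equation}
|h-g|\le\rho+C\ell Y/\Delta\tau .
\label{hg}
\end{equation}

Define $u=g-y'$ on $\Sigma_m$ and $u=g$ on the rest of $\Sigma$. For $|\lambda-i\rho|>2$ this function is harmonic on each sheet, is bounded by 2, and vanishes at $y=\rho$. By reflection, on the middle sheet
\[
u=-f_*\,y'/|\lambda-i\rho|^2+O(|\lambda|^{-2})
\]
with some constant $f_*$, and there are similar expansions on the outer sheets. Since $g_1+g_3=y'-g_2$, Eqs.~(\ref{fh}) and (\ref{hg}) give $\bar f\doteq f_*$.

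Green's second identity for $u$ and $y'$ on $\Sigma_m$ and the first identity on each part of $\Sigma$ read
\begin{align*}
\pi f_*&=\sum_j\oint_{\Gamma_j}(y'\partial_ru-u\,\partial_ry'),\\
\int_\Sigma|\nabla u|^2&=\sum_j\oint_{\Gamma_j}(y'\partial_rg+u\,\partial_ry'),
\end{align*}
where $u$ is taken on the side of $\Sigma_m$. The right sides differ by $O(M\rho)$. We arrive at
\begin{equation}
\pi\bar f\doteq\int_\Sigma|\nabla u|^2 .
\label{cond}
\end{equation}
The dynamics has now been eliminated. The integral is the power dissipated in a uniformly conducting surface $\Sigma$, grounded along its edge, with an electromotive force close to $\eta_j$ in the neck $j$. We estimate it by the Dirichlet and Thomson principles.

For the upper bound, let $\tilde g$ be a continuous trial function that vanishes at $y=\rho$ and behaves at infinity like $g$ up to $O(1/|\lambda|)$. Form $\tilde u$ from it as $u$ was formed from $g$. Then
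\[
\int_\Sigma\nabla u\cdot\nabla(\tilde u-u)=\sum_j\oint_{\Gamma_j}(\tilde g-g)\,\partial_ry'\doteq0 ,
\]
so $\int|\nabla\tilde u|^2$ bounds (\ref{cond}) from above. We take
\begin{gather*}
\tilde g=\tfrac13aD+(y'-aD)\chi,\qquad0\le a\le1,\\
D=y'-\big|\mathrm{Im}\sqrt{(\lambda-i\rho)^2+(1-\rho)^2}\big| .
\end{gather*}
The function $D$ equals $y'$ on the segment $[i\rho,i]$ and is harmonic off it. Its Dirichlet integral over one sheet is $\frac\pi2(1-\rho)^2$. The cutoff $\chi$ equals 1 on $\Sigma_m$ and 0 on $\Sigma_o$. In a neck it equals $1/2$ for $r<\delta^{1-s}$, and on the two separate sheets it is
\[
\chi=\frac12\pm\frac{\ln(r/\delta^{1-s})}{2(1-2s)\Lambda},\qquad\delta^{1-s}<r<\rho .
\]

Outside the necks $\tilde u=-2aD/3$ on the middle sheet and $\tilde u=aD/3$ on each outer sheet. This contributes $(\frac49+\frac29)\frac\pi2a^2=\pi a^2/3$. In the neck $j$ we have $y'-aD=(1-a)\eta_j+O(\delta^{s-o(1)})$, and the integral of $|\nabla\chi|^2$ is $\pi/[(1-2s)\Lambda]$. Therefore
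\[
\bar f\le\frac{a^2}3+\frac{(1-a)^2S}{(1-2s)\Lambda}+O(\delta^{s/5}).
\]
For $M=0$ we take $a=0$ and obtain the stated power bound. For $M\ge1$ we have $S\ge\ell/C$, so the last term is negligible. Minimizing over $a$ and letting $s\to0$ gives the upper bound in (\ref{main}).

For the lower bound we pass a trial current $2\pi c_j$, with $0<c_j\le1$, through the neck $j$. Let $G(z,z')=\ln|(z-z'^*)/(z-z')|$ be the Green function of a half-plane. We take the current density
\[
\mathbf I=\begin{cases}
-\nabla\sum_jc_jG(\lambda,\lambda_j)&\text{on }\Sigma_m,\\
c_j\nabla\ln|w|&\text{in the neck }j,\\
\nabla\sum_jc_jG(\zeta,\zeta_j)&\text{on }\Sigma_o,
\end{cases}
\]
and set $\mathbf I=0$ on the parts of $\Sigma_o$ over the discs where the outer sheets cross.

In each piece $\mathbf I$ has no divergence, so $\int\mathbf I\cdot\nabla u$ reduces to boundary terms. The edge $y=\rho$ gives nothing, because $u=0$ there. The excluded discs give $O(\delta^{s/2-o(1)})$, since in the $\zeta$ plane their boundaries have length at most $\delta^{s/2-o(1)}$, while $|u|\le1$ and $|\mathbf I|\le\delta^{-o(1)}$ on them. On both sides of each end of the neck $j$ the normal current is $c_j/\rho+O(\delta^{-o(1)})$, by (\ref{neck}). The terms containing $g$ thus cancel, and only the jump $y'\doteq\eta_j$ of $u$ across $\Gamma_j$ remains:
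\[
\int_\Sigma\mathbf I\cdot\nabla u\doteq2\pi\sum_jc_j\eta_j .
\]

In $\int|\mathbf I|^2$ the coefficient of $2\pi c_j^2$ receives $2(1-s)\Lambda$ from the neck and $s\Lambda$ from each of $\Sigma_m$ and $\Sigma_o$, up to $o(\Lambda)$. The cross terms are given by $G_{ij}=G(\lambda_i,\lambda_j)+G(\zeta_i,\zeta_j)$. The Schwarz inequality and (\ref{cond}) yield
\begin{equation}
\bar f\ge\frac{2\,(1-o(1))\big(\sum_jc_j\eta_j\big)^2}{2\Lambda\sum_jc_j^2+\sum_{i\ne j}c_ic_jG_{ij}} .
\label{low}
\end{equation}

The kernel $G_{ij}$ is positive and has only logarithmic singularities, at $\xi_i=\pm\xi_j$. Moreover $|\xi_i\pm\xi_j|\ge1/C\ell$ for $i\neq j$. The double sum is therefore $O(\ell^2)$. If $\ell=o(\Lambda)$, the choice $c_j=\eta_j$ gives $\bar f\ge(1-o(1))S/\Lambda$, which matches the upper bound.

If $\ell\to\infty$, we take $c_j=1$ and replace the sums by integrals. With $\xi=\cos\beta$ the density of pairs is $(\ell/2\pi)\sin\beta\,d\beta$ on $0<\beta<\pi$, and
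\[
G_{ij}=\Big(4\sum_{n\ \mathrm{odd}}+\,2\sum_{n\ge1}\Big)\frac{\sin n\beta_i\,\sin n\beta_j}n .
\]
Only $n=1$ survives the integration. We get
\[
M\simeq\frac\ell\pi,\quad\sum_j\eta_j\simeq\frac\ell4,\quad S\simeq\frac{2\ell}{3\pi},\quad\sum_{i\ne j}G_{ij}\simeq\frac{3\ell^2}8 .
\]
The right side of (\ref{low}) becomes $(3+16\Lambda/\pi\ell)^{-1}$, which is the lower bound in (\ref{main}). Any sequence of lengths has a subsequence that is bounded or tends to infinity, so the proof is complete.

Let us turn to the physical consequences. For a fixed number of active pairs seeded by zero-point noise, Eq.~(\ref{main}) gives
\begin{equation}
\bar f\simeq\frac2{\ln N_B}\sum_j(1-\xi_j^2) .
\label{few}
\end{equation}
For one pair this can be checked directly. With uniform $B$, Eqs.~(\ref{3w}) have the solution $|A_\pm|^2=\eta^2/\cosh^2\eta\tau$. Such bursts have area $2\eta$ and recur with period $2\Lambda/\eta$, so that $\bar f=\eta^2/\Lambda$. For $M=0$ the result confirms the threshold found in \cite{KM3}, now for arbitrarily late intervals and with the nonuniform breathing modes included.

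For many active pairs, $M\simeq\varepsilon k_0L/\pi\gg1$, the bounds become
\begin{equation}
3+\frac34\,\frac{\ln N_B}M\lesssim\frac1{\bar f}\lesssim3+\frac8{\pi^2}\,\frac{\ln N_B}M ,
\label{many}
\end{equation}
where $\lesssim$ allows a factor $1+o(1)$. When $M\gg\ln N_B$ they coincide, and $\bar f\to1/3$. In this limit the necks join all three sheets along the segment $[0,i]$. The three values of $g$ become equal there, and their sum is fixed, which is the origin of the number $1/3$. The value does not depend on the coupling, on the level of the noise, or on its phases. It holds in every long interval, however late. A closed system with a discrete spectrum thus loses a definite part of its radial energy without dissipation and without rescattering of sound.

The upper bound shows that the picture of \cite{KM3} is not universal. At small amplitude the sound holds on average at most one third of the energy, and a single active pair holds a logarithmically small part. Our calculation does not cover the regime of strong rescattering simulated in \cite{KM3,RMP}. It refers to the limit $\varepsilon\to0$ at fixed $\ell$, $N_B$ and $\tau_1$, with the noise then taken to be weak. The omitted terms act on times of order $1/\varepsilon^2\omega_\perp$ and may cause further relaxation. Note also that we have determined time averages of the energy of the whole breathing branch. For its uniform component, whose coherence is studied in \cite{BC}, we obtain only the inequality $|\langle B\rangle|^2\le1-f+O(\delta)$.

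A quantitative comparison with the experiment \cite{Chevy} is not possible, since that cloud was axially inhomogeneous and had a finite temperature. A thermal occupation $\bar n$ of the active modes by itself only replaces $N_B$ by $N_B/(2\bar n+1)$ under the logarithm, but the thermal damping of the phonons \cite{MR} lies outside Eqs.~(\ref{3w}). The natural test is a long, axially uniform condensate with weak radial excitation, in which the local breathing amplitude is measured. Its mean square, averaged along the axis and over time, should approach two thirds of the initial value as the number of active modes is increased.

\begin{thebibliography}{99}
\bibitem{KSS} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{PR} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).
\bibitem{Chevy} F. Chevy, V. Bretin, P. Rosenbusch, K. W. Madison, and J. Dalibard, Phys. Rev. Lett. \textbf{88}, 250402 (2002).
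\bibitem{KM1} Yu. Kagan and L. A. Maksimov, Phys. Rev. A \textbf{64}, 053610 (2001).
\bibitem{KM2} Yu. Kagan and L. A. Maksimov, arXiv:cond-mat/0212377.
\bibitem{KM3} Yu. Kagan and L. A. Maksimov, arXiv:cond-mat/0312642.
\bibitem{RMP} S. Robertson, F. Michel, and R. Parentani, arXiv:1802.00739.
\bibitem{BC} S. Butera and I. Carusotto, arXiv:2207.00311.
\bibitem{XR} W. Xing and T. C. Ralph, arXiv:2610.39387.
\bibitem{KRB} D. J. Kaup, A. Reiman, and A. Bers, Rev. Mod. Phys. \textbf{51}, 275 (1979).
\bibitem{Zaremba} E. Zaremba, Phys. Rev. A \textbf{57}, 518 (1998).
\bibitem{FFM} H. Flaschka, M. G. Forest, and D. W. McLaughlin, Commun. Pure Appl. Math. \textbf{33}, 739 (1980).
\bibitem{GS} P. G. Grinevich and P. M. Santini, arXiv:1810.09247.
\bibitem{Gelash} A. Gelash \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 234102 (2019).
\bibitem{ET} G. El and A. Tovbis, arXiv:1910.05732.
\bibitem{KT} A. Kuijlaars and A. Tovbis, Nonlinearity \textbf{34}, 7227 (2021).
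\bibitem{ZM} V. E. Zakharov and S. V. Manakov, JETP Lett. \textbf{18}, 243 (1973).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chaps. II and VII.
\bibitem{KVZ} R. Killip, M. Vi\c{s}an, and X. Zhang, Geom. Funct. Anal. \textbf{28}, 1062 (2018).
\bibitem{MR} A. Micheli and S. Robertson, arXiv:2205.15826.
\end{thebibliography}
\end{document}
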